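\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dv}{div}

\title[The gravity-capillary flow map is not $C^2$]
{On the failure of $C^2$ regularity of the gravity-capillary flow map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Marzuola, Spirn and Wright that the flow map of the gravity-capillary system with an interface of dimension $d=1,2$ is not $C^3$ on $H^{s+\frac12}\times H^s$ for $s<2+\frac d2$. Letting one long wave interact with one short wave, we show that the map has no second derivative at the origin, whatever the real number $s$. One computation covers both dimensions, and no cubic term has to be computed.
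\end{abstract}

\maketitle

\section{Introduction}

Consider an ideal irrotational fluid of infinite depth lying below a graph $z=h(t,x)$, where $x\in\R^d$ and $d\in\{1,2\}$. Let $\psi$ be the value of the velocity potential on the graph. With gravity $g\ge0$ and surface tension $\tau>0$, the pair $u=(h,\psi)$ obeys the Zakharov--Craig--Sulem system \cite{Zakharov,CraigSulem}
\begin{equation}\label{ww}
\left\{
\begin{aligned}
\p_t h&=G(h)\psi,\\
\p_t\psi&=-gh+\tau\dv\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}-\frac{|\nabla\psi|^2}{2}
+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)}.
\end{aligned}\right.
\end{equation}
Here $G(h)\psi=(\p_z\phi-\nabla h\cdot\nabla\phi)|_{z=h}$ is the Dirichlet--Neumann operator, $\phi$ being the harmonic extension of $\psi$ to the fluid. We take data in
\[
X^s=H^{s+\frac12}(\R^d)\times H^s(\R^d).
\]

Alazard--Burq--Zuily \cite{ABZ} solved the Cauchy problem for \eqref{ww} in $X^s$ for $s>2+\frac d2$. Strichartz estimates later allowed de Poyferr\'e--Nguyen \cite{dPN}, Nguyen \cite{Nguyen} and Ai \cite{Ai} to go somewhat below this index.

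In the negative direction, Chen--Marzuola--Spirn--Wright \cite[Theorem 1]{CMSW} showed that the flow map is not $C^3$ on $X^s$ for $s<2+\frac d2$. All frequencies in their data are large and of comparable size. For such data their bound on the second Picard iterate reaches only $s<\frac32$. They therefore expand the system to third order and show that the cubic part of the curvature dominates the other terms of the third iterate. In the complementary range $s>2+\frac d2$, with $g>0$, Said \cite{Said} used the paradifferential reduction of \cite{ABZ} to prove that the flow map is not uniformly continuous, and not $C^1$ with values in $X^\sigma$ for $\sigma>s-\frac12$. He traced this to the transport term in the equations.

In this paper we prove the theorem of \cite{CMSW} from the second iterate alone, by pairing a high frequency with a frequency of size one. The ideas we combine are known. Testing the smoothness of a flow on its Picard iterates goes back to Bourgain \cite{Bourgain} and is also the framework of \cite{CMSW}. Low-high interactions in the second iterate were used by Molinet--Saut--Tzvetkov \cite{MST} for the Benjamin--Ono and related equations. The role of transport and the loss of half a derivative appear in \cite{Said}. Our observation is that, in Zakharov's diagonal variables, this loss can be read off from a single quadratic symbol, for every $s$.

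\subsection{Formal argument for the loss of half a derivative}

The following picture motivates the choice of data and is not used in the proof. Short waves riding on a long wave with horizontal velocity $V$ are modelled by
\[
\p_t w+i\sqrt\tau\,|D|^{\frac32}w+V\cdot\nabla w=0 .
\]
A packet of frequency $N$ moves at a speed of order $N^{1/2}$, so it crosses a bump of $V$ of unit width in a time of order $N^{-1/2}$. Meanwhile $V\cdot\nabla$ acts on it with strength $N$. The part of the solution that is bilinear in the two waves should thus be $N^{1/2}$ times larger than the packet, in every Sobolev norm.

\subsection{The flow map and the main result}

For low $s$ the right side of \eqref{ww} is not defined on $X^s$, so we first say what is required of a flow map. Let $\cD$ be the space of pairs of complex functions whose Fourier transforms lie in $C_c^\infty(\R^d\setminus\{0\})$. We use the local theory for smooth small data in the following weak form.

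\begin{itemize}
\item[(A)] \emph{There is $T_0>0$ such that, for each real $a\in\cD$ and all sufficiently small $\alpha\ge0$, system \eqref{ww} has a unique solution $u^\alpha\in C([0,T_0];X^5)$ with $u^\alpha(0)=\alpha a$. Its norm in this space is $O(\alpha)$ as $\alpha\to0$.}
\end{itemize}

This is contained in \cite[Theorem 1.1]{ABZ} and its proof, applied in $X^7$. The existence time and the $X^7$ bound are uniform for bounded data, and the $O(\alpha)$ bound is the estimate in $X^{7-\frac32}$ for the difference of two solutions \cite[Section 6]{ABZ}, one of them being zero. That paper writes $g>0$, but the term $gh$ enters only as a remainder bounded in the energy space, so $g=0$ is allowed. For $g=0$ see also the much stronger small data theorems in \cite{GMS} ($d=2$) and \cite{IP} ($d=1$).

By a \emph{flow map} from $X^s$ to $C([0,T];X^\sigma)$ we mean any map $\Phi$ between these spaces, defined for real data near $0$, that agrees with these smooth solutions:
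\[
\Phi(\alpha a)=u^\alpha\quad\text{on }[0,T_1],\qquad T_1=\min(T,T_0),
\]
for each real $a\in\cD$ and all sufficiently small $\alpha\geq 0$. A solution operator has this property whether it is defined through uniqueness or by extension from smooth data.

\begin{thm}\label{main}
Let $d\in\{1,2\}$, $\tau>0$, $g\ge0$ and $T>0$. If $s\in\R$ and $\sigma>s-\frac12$, then no flow map of \eqref{ww} from $X^s$ to $C([0,T];X^\sigma)$ is twice Fr\'echet differentiable at $0$. In particular, the flow map from $X^s$ to $C([0,T];X^s)$ is not of class $C^3$ when $d=2$ and $s<3$, or when $d=1$ and $s<\frac52$.
\end{thm}

\begin{rem}
The last sentence is \cite[Theorem 1]{CMSW}. The first assertion shows that the index $2+\frac d2$ plays no part in the lack of smoothness.
\end{rem}

In Section \ref{s:exp} we check that a second derivative at $0$ would have to equal the second Picard iterate. In Section \ref{s:lowhigh} we show that this iterate is unbounded. Besides (A), the only outside input is the first-order Taylor formula for $G(h)$.

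\section{Expansion of the nonlinearity and the second iterate}\label{s:exp}

We normalize the Fourier transform by $f(x)=\int e^{ix\cdot\xi}\widehat f(\xi)\,d\xi$, so that products become convolutions. Write \eqref{ww} as $\p_tu=\cL u+\cN(u)$, where
\[
\cL=\begin{pmatrix}0&|D|\\ \tau\Delta-g&0\end{pmatrix},
\]
and put
\[
\lambda(\xi)=\sqrt{g|\xi|+\tau|\xi|^3},\qquad \mu(\xi)=\frac{\lambda(\xi)}{|\xi|}.
\]
The propagator $e^{t\cL}$ has the symbol
\begin{equation}\label{S}
S(t,\xi)=\begin{pmatrix}\cos t\lambda&\mu^{-1}\sin t\lambda\\ -\mu\sin t\lambda&\cos t\lambda\end{pmatrix}.
\end{equation}
It is bounded on each $X^k$, uniformly for $0\le t\le T_0$, because $\mu\sim|\xi|^{1/2}$ for $|\xi|\ge1$ and the symbol of $\cL$ is bounded for $|\xi|\le1$.

The classical Taylor formula for the Dirichlet--Neumann operator reads as follows; see \cite{CraigSulem,NR} and Remark \ref{r:DN} below.

\begin{itemize}
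\item[(B)] \emph{Let $G_1(h)\psi=-\dv(h\nabla\psi)-|D|(h|D|\psi)$. If $\epsilon=\|(h,\psi)\|_{X^5}$ is small, then $G(h)\psi=|D|\psi+G_1(h)\psi+O(\epsilon^3)$ in $H^2$.}
\end{itemize}

For $u=(h,\psi)$ and $\tilde u=(\tilde h,\tilde\psi)$ define
\begin{equation}\label{B}
B(u,\tilde u)=\begin{pmatrix}G_1(h)\tilde\psi+G_1(\tilde h)\psi\\[2pt]
(|D|\psi)(|D|\tilde\psi)-\nabla\psi\cdot\nabla\tilde\psi\end{pmatrix}.
\end{equation}
The second iterate is the symmetric, complex bilinear map
\begin{equation}\label{Q}
\cQ(a,b)(t)=\int_0^te^{(t-r)\cL}B\big(e^{r\cL}a,e^{r\cL}b\big)\,dr,\qquad a,b\in\cD.
\end{equation}

\begin{prop}\label{p:bound}
If a flow map $\Phi$ from $X^s$ to $C([0,T];X^\sigma)$ is twice differentiable at $0$, then there is a constant $C$ such that
\begin{equation}\label{bound}
\sup_{0\le t\le T_1}\|\cQ(a,b)(t)\|_{X^\sigma}\le C\|a\|_{X^s}\|b\|_{X^s}\qquad\text{for all }a,b\in\cD.
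\end{equation}
\end{prop}

\begin{proof}
Let $\epsilon=\|u\|_{X^5}$ be small. In the algebra $H^2$, the curvature term of \eqref{ww} is $\tau\Delta h+O(\epsilon^3)$, and $G(h)\psi+\nabla h\cdot\nabla\psi=|D|\psi+O(\epsilon^2)$. Together with (B) this gives
\begin{equation}\label{Nexp}
\cN(u)=\tfrac12B(u,u)+O(\epsilon^3)=O(\epsilon^2)\qquad\text{in }H^2\times H^2\subset X^1.
\end{equation}
Also, $B$ is bounded from $X^1\times X^5$ to $H^{-1}\times L^2\subset X^{-2}$, since each product in \eqref{B} then has one factor in $L^2$ and one in $L^\infty$.

Fix a real $a\in\cD$ and let $u_1=e^{t\cL}a$. The following estimates are uniform on $[0,T_1]$. By (A), \eqref{Nexp} and Duhamel's formula
\[
u^\alpha(t)=\alpha u_1(t)+\int_0^te^{(t-r)\cL}\cN(u^\alpha(r))\,dr,
\]
we have $u^\alpha-\alpha u_1=O(\alpha^2)$ in $X^1$. Hence
\[
B(u^\alpha,u^\alpha)-\alpha^2B(u_1,u_1)=B(u^\alpha-\alpha u_1,u^\alpha+\alpha u_1)=O(\alpha^3)
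\]
in $X^{-2}$, and a second use of Duhamel's formula yields
\[
\Phi(\alpha a)=u^\alpha=\alpha u_1+\tfrac12\alpha^2\cQ(a,a)+O(\alpha^3)\qquad\text{in }X^{-2}.
\]
Comparing with Taylor's formula for $\Phi$ in $C([0,T_1];X^{\min(\sigma,-2)})$, we find $\cQ(a,a)=\Phi''(0)(a,a)$ on $[0,T_1]$. Since $\Phi''(0)$ is a bounded symmetric bilinear map, polarization gives \eqref{bound} for real $a,b$. Complex $a,b$ are split into real and imaginary parts, which lie in $\cD$ and have no larger norms.
\end{proof}

\begin{rem}\label{r:DN}
The expansion of $G$ is often stated for periodic surfaces or finite depth, so we indicate how (B) follows from results stated in our setting. Let $\|h\|_{H^{11/2}}\le1$, $0\le\theta\le1$ and $1\le j\le5$. By \cite[Sections 2.2 and 2.3]{ABZ}, the operators $G(\theta h):H^j\to H^{j-1}$ are uniformly bounded, and the shape derivative formula (see also \cite{Lannes}) holds:
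\begin{gather*}
\p_\theta G(\theta h)f=-G(\theta h)(h\beta)-\dv\big(h(\nabla f-\theta\beta\nabla h)\big),\\
\beta=\frac{G(\theta h)f+\theta\nabla h\cdot\nabla f}{1+\theta^2|\nabla h|^2}.
\end{gather*}
Integrating from $G(0)=|D|$, we get
\[
\|(G(\theta h)-|D|)f\|_{H^{j-2}}\lesssim\|h\|_{H^{11/2}}\|f\|_{H^j},\qquad j=4,5.
\]
Now let $\beta$ correspond to $f=\psi$. The case $j=5$ gives $\beta=|D|\psi+O(\epsilon^2)$ in $H^3$, and the case $j=4$ gives $G(\theta h)(h\beta)=|D|(h\beta)+O(\epsilon^3)$ in $H^2$. So $\p_\theta G(\theta h)\psi=G_1(h)\psi+O(\epsilon^3)$ in $H^2$, which integrates to (B).
\end{rem}

\section{The Low-High Interaction}\label{s:lowhigh}

\subsection{Choice of the Data}

Consider the column vector and the row vector
\[
v(\xi)=\begin{pmatrix}i/\mu(\xi)\\1\end{pmatrix},\qquad \ell(\xi)=\big(-i\mu(\xi),\ 1\big).
\]
They are right and left eigenvectors of \eqref{S}:
\begin{equation}\label{eigen}
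Sv=e^{-it\lambda}v,\qquad \ell S=e^{-it\lambda}\ell .
\end{equation}
Fix a nonzero smooth function $\chi\ge0$ supported in the cube $K=[1,2]^d$, and let $e_1$ be the first coordinate vector. For large $N$ define $a,b\in\cD$ by
\[
\widehat a(\eta)=\chi(\eta)\,v(\eta),\qquad \widehat b(\zeta)=\chi(\zeta-Ne_1)\,v(\zeta).
\]
From now on constants are independent of $N$. Since $\mu(\zeta)\sim N^{1/2}$ on the support of $\widehat b$,
\begin{equation}\label{norms}
\|a\|_{X^s}\sim1,\qquad\|b\|_{X^s}\sim N^s.
\end{equation}

Let $W=\cQ(a,b)$. The symbol of $G_1(h)\psi$, with $\psi$ at frequency $\eta$ and the output at frequency $\xi$, is $\xi\cdot\eta-|\xi||\eta|$. Thus \eqref{B}, \eqref{Q} and \eqref{eigen} give the exact formula
\begin{equation}\label{formula}
e^{it\lambda(\xi)}\,\ell(\xi)\widehat W(t,\xi)
=\int_0^t\!\!\int_{\R^d}e^{ir\Omega}\,m\,\chi(\eta)\,\chi(\zeta-Ne_1)\,d\eta\,dr,
\end{equation}
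where $\zeta=\xi-\eta$, $\ \Omega=\lambda(\xi)-\lambda(\zeta)-\lambda(\eta)$, and
\begin{equation}\label{m}
m=\big(\zeta\cdot\eta+|\zeta||\eta|\big)
+\frac{\mu(\xi)}{\mu(\zeta)}\big(\xi\cdot\eta-|\xi||\eta|\big)
+\frac{\mu(\xi)}{\mu(\eta)}\big(\xi\cdot\zeta-|\xi||\zeta|\big).
\end{equation}

\begin{lem}\label{l:symbol}
There is a constant $C_0>0$ such that, for $N$ large, $\eta\in K$, $\zeta\in Ne_1+K$ and $\xi=\eta+\zeta$,
\[
|\Omega|\le C_0N^{1/2}\qquad\text{and}\qquad m\ge N.
\]
\end{lem}

\begin{proof}
Both $\xi$ and $\zeta$ equal $Ne_1+O(1)$, and $|\nabla\lambda|\lesssim N^{1/2}$ on the segment between them. As $\lambda(\eta)=O(1)$, the bound on $\Omega$ follows.

Since $\mu(\xi)/\mu(\zeta)=1+O(N^{-1})$, the first two terms of \eqref{m} are
\[
N(\eta_1+|\eta|)+O(1)\qquad\text{and}\qquad N(\eta_1-|\eta|)+O(1).
\]
The third is $O(N^{1/2})$, because $\mu(\xi)/\mu(\eta)\lesssim N^{1/2}$ and
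\[
0\le|\xi||\zeta|-\xi\cdot\zeta\le\tfrac12|\xi-\zeta|^2=\tfrac12|\eta|^2 .
\]
Hence $m=2N\eta_1+O(N^{1/2})$, and $\eta_1\ge1$ on $K$.
\end{proof}

\subsection{Unboundedness of the Second Iterate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=(C_0N^{1/2})^{-1}$, which lies in $[0,T_1]$ for large $N$. By Lemma \ref{l:symbol}, on the support of the integrand in \eqref{formula} we have $|r\Omega|\le1$, and so $\operatorname{Re}(e^{ir\Omega}m)\ge N/2$. Taking real parts gives
\[
\big|\ell(\xi)\widehat W(t,\xi)\big|\ge\frac{N^{1/2}}{2C_0}\,(\chi*\chi)(\xi-Ne_1).
\]
Where the right side is nonzero we have $|\xi|\sim N$, and therefore
\[
N^\sigma\big|\ell\,\widehat W\big|\lesssim\langle\xi\rangle^{\sigma+\frac12}\big|\widehat W_1\big|+\langle\xi\rangle^{\sigma}\big|\widehat W_2\big|.
\]
Taking $L^2$ norms in $\xi$, we obtain
\[
\|W(t)\|_{X^\sigma}\gtrsim N^{\sigma+\frac12}.
\]
If a flow map were twice differentiable at $0$, then \eqref{bound} and \eqref{norms} would give $N^{\sigma+\frac12}\lesssim N^s$ for all large $N$. This is false when $\sigma>s-\frac12$. The last assertion of the theorem is the case $\sigma=s$, since a $C^3$ map is twice differentiable.
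\end{proof}

\end{document}
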